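\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\hil}{\mathcal H}
\newcommand{\hh}{\mathfrak h}
\newcommand{\gap}{\mathsf g}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\epsilon}
\newcommand{\ep}{\hfill$\square$\medskip}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\rems}{\noindent{\bf Remarks:}\\}

\begin{document}

\title{Exact Thermalization by\\ Repeated Quantum Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a finite quantum system interacting in sequence with a chain of identical independent particles, and ask whether the chain can drive the system to its own Gibbs state without being tuned to its spectrum. In the usual repeated interaction models this happens only approximately. We show that it happens exactly, at any coupling strength, if the particles are prepared in a wave packet with a Boltzmann energy profile and if each interaction is timed from the exit of the preceding particle. At a coupling independent of the required accuracy, the relaxation rate is at least the spectral gap of the Lindblad generators used in quantum Gibbs sampling, up to logarithmic factors. Replacing the particles by finite level systems, and the scattering by an interaction of duration $\tau$, costs an error $e^{-c\tau^\alpha}$, for any $\alpha<1$. The Gibbs state is thus reached within $\eps$ in a time polynomial in $\log(1/\eps)$, where earlier repeated interaction schemes need a power of $1/\eps$. One logarithm is necessary. For $N$ spins at high temperature, or on a line at any temperature, the time is $N^2$ up to logarithms, and each element of the chain consists of $O(\log\log(N/\eps))$ qubits.
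\end{abstract}

\section{Introduction}

This article deals with the approach to thermal equilibrium of a small quantum system, with Hamiltonian $h_0$, which meets one after the other the elements of a chain of identical independent sub-systems. Each element is used once and discarded, so that $k$ steps are described by the $k$-th power of one completely positive map. Attal and Joye \cite{aj} computed the Lindblad generators which emerge from these models in the weak coupling and continuous limits, and showed that every Lindblad generator arises in this way; see also \cite{ap}, \cite{bjm}. The chain is meant to represent a heat bath at inverse temperature $\beta$. In general, however, it lacks the defining property of a heat bath: it does not bring the system to the Gibbs state of $h_0$. For instance, a two-level system exchanging quanta with two-level elements acquires the populations of these elements, whatever its own level spacing.

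Our aim is to decide whether a chain can act as a true thermostat. We want a chain which is not tuned to the spectrum of $h_0$, which is coupled through a few given operators at a strength that does not vanish with the required accuracy, and which leads to the Gibbs state in a time that remains reasonable for a many-body system.

Three kinds of results bear on this question. The weak coupling limit \cite{d}, the low density limit \cite{du} and the scattering of narrow wave packets \cite{jepb} yield the Gibbs state, but they resolve the spectrum of $h_0$. This takes a time which is in general exponential in the size of the system. For broad packets, the analysis of \cite{tebp} concludes that extended systems do not thermalize strictly. Next, repeated interactions with suitably modulated couplings were shown in \cite{hpp}, \cite{la}, \cite{dzpl}, \cite{ssafr}, \cite{cdz} to approximate Gibbs states of many-body systems. Their fixed point has a bias, which is reduced by weakening or lengthening the interactions. The time needed for an accuracy $\eps$ is then a power of $1/\eps$, the best dependence known to us being the $1/\eps$ of \cite{cdz}. Finally, there are Lindblad generators and channels with exact detailed balance \cite{ckg}, \cite{gcdk}, as well as an adaptively stopped Metropolis algorithm \cite{mo}. These are designed for a quantum computer, which applies $e^{-ith_0}$ for a superposition of times $t$.

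We answer the question positively, by changing two features of the model. The elements are particles in a pure wave packet, whose energy distribution is proportional to $e^{-\beta\omega}$ in the window where they interact. Moreover, the time at which a particle leaves is recorded, and the next interaction is timed from that instant. With these two rules the Gibbs state is exactly invariant for every $h_0$, every energy conserving scattering operator and, in particular, every coupling strength. The packets are broad: their duration is of order $\beta$, whatever the level spacing.

We then turn this identity into estimates with constants independent of $h_0$ and of the dimension. For an explicit interaction we bound the relaxation rate from below by a Poincar\'e constant of Metropolis type. This constant dominates the spectral gap of the generators of \cite{ckg}, so that every lower bound on that gap applies to our chain. We also show that finite level elements and finite interaction times reproduce the ideal model up to a stretched exponential error. The total time is then polynomial in $\log(1/\eps)$. Throughout the procedure the system evolves forward under its own Hamiltonian.

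The algebraic fact behind the invariance is known in another context. Adjoining a clock with wave function $e^{-\beta\omega/2}$ turns a thermal state into a trace on the operators which commute with the total energy. This is Takesaki's crossed product \cite{t}, in the form used in \cite{clpw}. Its classical counterpart is the demon of Creutz \cite{c}, with the energy of the demon drawn afresh at each step. What is new here is the realization of this structure by timed collisions, and the estimates.

Let us also state the limits of these results. The duration of a step depends on a measurement made on the chain, which is not the case in \cite{aj}. Since this duration is common to the whole system, the interactions take place one at a time. The invariance is exact for the scattering model only, and the quantitative bounds require a coupling below an explicit threshold.

The model is defined in Section 2. Section 3 contains the results valid at arbitrary coupling, Theorems \ref{exact} and \ref{conv}. The relaxation rate is estimated in Section 4, Theorem \ref{rate}, and compared with that of Lindblad generators. Section 5 treats finite elements and finite times, and contains the main quantitative statement, Theorem \ref{main}, together with a lower bound. Section 6 applies it to lattice spin systems.

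\section{A Synchronized Interaction Model}

We measure energies in units of $1/\beta$ and times in units of $\beta$, so that $\beta=1$. The small system lives on a Hilbert space $\hil_0$ of arbitrary finite dimension, at least two. We write
\[
h_0=\sum_iE_i|i\rangle\langle i|,\qquad \nu_{ij}=E_i-E_j,\qquad
\sigma=\frac{e^{-h_0}}{\mathcal Z}=\sum_ip_i|i\rangle\langle i|,
\]
where $\mathcal Z=\tr e^{-h_0}$, and $p_{\min}=\min_ip_i$. For an operator $X$ on $\hil_0$ we set $X(t)=e^{ith_0}Xe^{-ith_0}$. The trace and Hilbert--Schmidt norms are $\|X\|_1$ and $\|X\|_2$. For a function $f$ on $\R$ and $E\in\R$ we use the abbreviation
\[
f_E=f(E-h_0).
\]

An element of the chain is a particle with Hilbert space $\hh=L^2(\R,d\omega)$, whose Hamiltonian is the multiplication by $\omega$. If it moves freely in the state $f$, the time $t$ at which it passes the origin has density $|\check f(t)|^2$, where
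\[
\check f(t)=\frac1{\sqrt{2\pi}}\int e^{-i\omega t}f(\omega)\,d\omega .
\]
The uncoupled Hamiltonian on $\hil_0\otimes\hh$ is $H(0)=h_0+\omega$. A collision is described by a scattering operator $S$ and an incoming wave packet $\psi$, subject to the following hypothesis.

\medskip\noindent
{\bf H0:} There is an interval $I$ such that the unitary operator $S$ commutes with $H(0)$ and is the identity on $\hil_0\otimes L^2(\R\setminus I)$. The unit vector $\psi\in\hh$ is non-negative, and $\psi(\omega)=c_0e^{-\omega/2}$ on $I$, for some $c_0>0$.
\medskip

Let $x\in\hil_0$ be the incoming state of the system. If the outgoing particle is found to pass the origin at time $t$, the unnormalized state of the system \emph{at that time} is
\begin{equation}\label{kraus}
A_tx=e^{-ith_0}\,\big(S(x\otimes\psi)\big)^{\vee}(t).
\end{equation}
We take this instant as the origin of time for the next particle. One step is therefore the trace preserving completely positive map
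\begin{equation}\label{phi}
\Phi(\rho)=\int A_t\,\rho\,A_t^*\,dt,
\end{equation}
and $k$ steps give $\Phi^k$. A fixed additional delay between the steps only adds a free evolution. Section 5 shows how this delay makes the procedure causal.

For the estimates we use a specific interaction. Fix $0<\alpha<1$ and $1<s<1/\alpha$. Fix also a smooth non-decreasing function $\theta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, of Gevrey order $s$, that is, $\sup|\theta^{(n)}|\le C^{n+1}n!^s$ for all $n$.

\medskip\noindent
{\bf H1:} The operators $V_1,\dots,V_m$ on $\hil_0$ are self-adjoint with $\|V_a\|\le1$. For some $\Omega\ge1$,
\[
v(\omega)=\theta(\omega)\,\theta(\Omega+5-\omega),\qquad
\psi(\omega)=c_0\,e^{-\omega/2}\,\theta(\omega+1)\,\theta(\Omega+6-\omega),
\]
where $c_0$ normalizes $\psi$. The operator $S=S_{a,\lambda}$ is the scattering operator of $H(0)$ and
\[
H(\lambda)=H(0)+\lambda\,V_a\otimes|v\rangle\langle v|,\qquad\lambda\in\R .
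\]

The perturbation has finite rank and $H(0)$ is absolutely continuous. By the Kato--Rosenblum theorem \cite{y},
$S=\text{w-}\lim_{u\to\infty}e^{iuH(0)}e^{-2iuH(\lambda)}e^{iuH(0)}$
exists and is unitary for every $\lambda$. Thus {\bf H1} implies {\bf H0} with $I=[0,\Omega+5]$. We write $\Phi_{a,\lambda}$ for the map (\ref{phi}) and $\E_a$ for the uniform average over $a$. We shall need the functions
\[
R(u)=\int v(\omega)^2e^{-iu\omega}d\omega,\qquad D(u)=\int v(\omega)\psi(\omega)e^{-iu\omega}d\omega,
\]
\[
g(x)=\int\frac{v(\omega)^2}{\omega-x-i0}\,d\omega=i\int_0^\infty R(u)e^{iux}du .
\]

\rems
i) Hypothesis {\bf H0} also covers a massive particle on a half-line, scattered by a short range operator valued potential. One takes $I=[0,\infty)$ and $\psi=e^{-\omega/2}1_I$, and extends $S$ by the identity.\\
ii) The parameter $\Omega$ is a bandwidth. It limits the energy which one collision can transfer.\\
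iii) In Sections 2 to 5, the letters $c,C$ denote positive constants which depend only on $\alpha$ and $\theta$. They do not depend on $\hil_0$, $h_0$, the $V_a$ or $\Omega$. Note that $c\le c_0\le C$ under {\bf H1}.

\section{Exact equilibrium at arbitrary coupling}

\subsection{Markov Properties}

The exit time is conjugate to the total energy. This gives a second expression for the one-step map.

\begin{lem}\label{markov}
Assume {\bf H0}. There is a measurable family of unitary operators $S(E)$ on $\hil_0$ such that
\begin{equation}\label{phiE}
\Phi(\rho)=\int S(E)\,\psi_E\,\rho\,\psi_E\,S(E)^*\,dE .
\end{equation}
For almost every $E$, the operator $S(E)$ is the identity on the range of $Q_E=1_{\R\setminus I}(E-h_0)$, and commutes with $f_E$ for every function $f$ which is constant on $I$.
\end{lem}

\pf Define a unitary map $\mathcal W$ from $\hil_0\otimes\hh$ to $L^2(\R,dE;\hil_0)$ by
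\[
(\mathcal W\Psi)(E)=\sum_i|i\rangle\langle i|\Psi(E-E_i).
\]
It turns $H(0)$ into the multiplication by $E$, and a function $f(\omega)$ into the multiplication by $f_E$. Since $S$ commutes with $H(0)$, it becomes the multiplication by unitary matrices $S(E)$. By {\bf H0} we have $S(E)Q_E=Q_E$ almost everywhere, and then $Q_ES(E)=Q_E$ by unitarity. If $f=b$ on $I$, then $f_E=b+Q_E(f_E-b)Q_E$, which commutes with $S(E)$.

Next, $(\mathcal W\Psi)^\vee(t)=e^{-ith_0}\check\Psi(t)$ and $\mathcal W(x\otimes\psi)(E)=\psi_Ex$. Hence $t\mapsto A_t$ is the Fourier transform of $E\mapsto S(E)\psi_E$, and (\ref{phiE}) is Plancherel's identity.\ep

Under {\bf H1}, $S(E)$ is the usual scattering matrix. The stationary formula for perturbations of finite rank \cite{y} states that, for almost every $E$, the inverse below exists and
\begin{equation}\label{smat}
S_{a,\lambda}(E)=1-2\pi i\lambda\,v_E\,(1+\lambda V_ag_E)^{-1}V_a\,v_E .
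\end{equation}

\begin{thm}\label{exact}
Under {\bf H0}, $\Phi(\sigma)=\sigma$.
\end{thm}

\rems
i) The Boltzmann profile is forced. Take $h_0$ with eigenvalues $0$ and $\nu$, and let $S(E)$ exchange the two levels for $E$ in an arbitrary subset of $I\cap(I+\nu)$. Invariance for all such choices requires $e^\omega\psi(\omega)^2$ to be constant on $I$.\\
ii) The timing is essential as well. If, under {\bf H1}, one merely traces out the particle, then $\sigma$ is mapped to $\sigma-i\lambda[\tilde V,\sigma]+O(\lambda^2)$, with $\tilde V=\int|D(u)|^2V_a(u)du$. The commutator does not vanish in general.\\
iii) By monotonicity of the relative entropy, the free energy of the system does not increase in any step. Also, $-i[h_0,\cdot\,]+r(\Phi-1)$ is a Lindblad generator with stationary state $\sigma$, for all rates $r>0$ and all couplings.

\medskip
\pf The function $f(\omega)=e^\omega\psi(\omega)^2$ is constant on $I$, and
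\begin{equation}\label{sigE}
\sigma_E:=\psi_E^2\,\sigma=\mathcal Z^{-1}e^{-E}f_E .
\end{equation}
By Lemma \ref{markov}, $\sigma_E$ commutes with $S(E)$. Therefore $\Phi(\sigma)=\int\sigma_E\,dE=\|\psi\|^2\sigma=\sigma$.\ep

\subsection{Convergence to the Gibbs State}

To a trace preserving positive map $\Psi$ with $\Psi(\sigma)=\sigma$ we associate the operator
\[
\hat\Psi(\xi)=\sigma^{-1/4}\,\Psi(\sigma^{1/4}\xi\sigma^{1/4})\,\sigma^{-1/4}
\]
on the Hilbert--Schmidt space of $\hil_0$. Both $\hat\Psi$ and its adjoint fix $\sigma^{1/2}$. Let $r(\Psi)$ be the norm of $\hat\Psi$ on the orthogonal complement of $\sigma^{1/2}$. For every state $\rho$,
\begin{equation}\label{mix}
\|\Psi^k(\rho)-\sigma\|_1\le r(\Psi)^k\,p_{\min}^{-1/2}.
\end{equation}
Indeed, $\|\sigma^{1/4}\xi\sigma^{1/4}\|_1\le\|\xi\|_2$ by H\"older's inequality. Moreover $\sigma^{-1/4}(\rho-\sigma)\sigma^{-1/4}$ is the projection on that complement of $\sigma^{-1/4}\rho\sigma^{-1/4}$, whose norm is at most $p_{\min}^{-1/2}$.

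Let $\mathcal K$ be the Hilbert space of matrix valued functions $\eta$ with $\|\eta\|^2=\int\|\eta(E)\|_2^2\,dE<\infty$. We define a map $P$ with values in $\mathcal K$, and a unitary operator $\mathcal S$ on $\mathcal K$, by
\[
(P\xi)(E)=\psi_E^{1/2}\,\xi\,\psi_E^{1/2},\qquad(\mathcal S\eta)(E)=S(E)\,\eta(E)\,S(E)^* .
\]

\begin{lem}\label{factor}
Under {\bf H0}, $\hat\Phi=P^*\mathcal SP$, and
\begin{equation}\label{defN}
\mathcal N(\xi):=\|\xi\|_2^2-\|P\xi\|^2=\frac12\sum_{i,j}|\xi_{ij}|^2\,\big\|\psi-\psi(\cdot+\nu_{ij})\big\|^2 .
\end{equation}
In particular $P$ is a contraction, and $\|P\xi\|=\|\xi\|_2$ if and only if $\xi$ commutes with $h_0$.
\end{lem}

\pf We have $\psi_E\sigma^{1/4}=\sigma_E^{1/4}\psi_E^{1/2}$, and $\sigma_E^{1/4}=\sigma^{1/4}\psi_E^{1/2}$ commutes with $S(E)$. Hence
\[
S(E)\psi_E\sigma^{1/4}=\sigma^{1/4}\,\psi_E^{1/2}S(E)\psi_E^{1/2}.
\]
Inserting this in (\ref{phiE}) gives the first claim. The second follows from $\|P\xi\|^2=\sum_{i,j}|\xi_{ij}|^2\int\psi(E-E_i)\psi(E-E_j)dE$. A non-zero square integrable function has no period, which gives the last one.\ep

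\begin{thm}\label{conv}
Assume {\bf H1} with $\Omega\ge\max_{i,j}\nu_{ij}$, and suppose that only the scalars commute with $h_0,V_1,\dots,V_m$. For any $\lambda\neq0$, the map $\Phi_\lambda=\E_a\Phi_{a,\lambda}$ satisfies $r(\Phi_\lambda)<1$. Thus $\Phi_\lambda^k(\rho)\to\sigma$ exponentially fast, for every state $\rho$.
\end{thm}

\pf The dimension being finite, it is enough to show that $\|\hat\Phi_\lambda\xi\|_2=\|\xi\|_2$ forces $\xi$ to be a multiple of $\sigma^{1/2}$. This equality implies $\|P^*\mathcal S_{a,\lambda}P\xi\|_2=\|\xi\|_2$ for each $a$. Fix $a$, and set $\eta=\mathcal S_{a,\lambda}P\xi$ and $\xi'=P^*\eta$. As $P$ is a contraction, we get $\|P\xi\|=\|\xi\|_2$, $P\xi'=\eta$ and $\|P\xi'\|=\|\xi'\|_2$. So $\xi$ and $\xi'$ commute with $h_0$, and
\begin{equation}\label{eq}
S(E)\,\psi_E\xi\,S(E)^*=\psi_E\xi'\qquad\text{for almost every }E.
\end{equation}
Given an eigenvalue $E_i$, choose $E$ with $E-E_i<0$ and $\psi(E-E_i)>0$. Then $S(E)$ is the identity on the corresponding eigenspace, and (\ref{eq}) shows that $\xi$ and $\xi'$ agree there. Hence $\xi'=\xi$.

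By the assumption on $\Omega$, there is an interval of energies $E$ for which $v_E=1$. For these, $\psi_E\xi$ is a non-zero multiple of $X=\sigma^{-1/2}\xi$. By (\ref{eq}) and (\ref{smat}), $X$ commutes with $T=(1+\lambda V_ag_E)^{-1}V_a$ for some $E$. It commutes with $g_E$ too, hence with $V_a=T(1-\lambda g_ET)^{-1}$. This holds for all $a$, so $X$ is a scalar.\ep

\section{The rate of relaxation}

From now on we assume {\bf H1}. We use the scalar product and the norm
\[
\langle X,Y\rangle_\sigma=\tr(X^*\sigma^{1/2}Y\sigma^{1/2}),\qquad\|X\|_\sigma^2=\sum_{i,j}\sqrt{p_ip_j}\,|X_{ij}|^2 .
\]
We call $X$ \emph{slow} if $X_{ij}=0$ whenever $|\nu_{ij}|>1$. For $1\le\Omega\le\infty$ we set
\[
\mathcal M_\Omega(X)=\E_a\sum_{|\nu_{ij}|\le\Omega}\min(p_i,p_j)\,\big|[V_a,X]_{ij}\big|^2,
\]
\begin{equation}\label{defg}
\gap_\Omega=\inf\Big\{\mathcal M_\Omega(X)+\|[h_0,X]\|_\sigma^2:\ X\text{ slow},\ \tr(\sigma X)=0,\ \|X\|_\sigma=1\Big\}.
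\end{equation}
For diagonal $X$, $\mathcal M_\infty(X)$ is twice the Dirichlet form of the Metropolis chain with proposals $\E_a|(V_a)_{ij}|^2$. If $X$ is slow, $\|X\sigma^{1/2}\|_2^2$ and $\|\sigma^{1/2}X\|_2^2$ are at most $e^{1/2}\|X\|_\sigma^2$. For any operator $V$ this gives
\begin{equation}\label{Mbound}
\sum_{i,j}\min(p_i,p_j)\,|[V,X]_{ij}|^2\le2\|VX\sigma^{1/2}\|_2^2+2\|\sigma^{1/2}XV\|_2^2\le7\,\|V\|^2\|X\|_\sigma^2 .
\end{equation}
In particular $\gap_\Omega\le8$.

\subsection{Preliminary Estimates}

\begin{lem}\label{decay}
For all $u\in\R$,
\[
|\check\psi(u)|+|D(u)|\le Ce^{-2|u|^\alpha},\qquad
|\check v(u)|+|R(u)|\le C\min(\Omega,|u|^{-1})\,e^{-2|u|^\alpha}.
\]
The number $\Lambda=\int|R(u)|e^{|u|^\alpha}du$ satisfies $\pi\le\sup|g|\le\Lambda\le C\log(1+\Omega)$.
\end{lem}

\pf Each of the functions $f=\psi$, $v\psi$, $v'$, $(v^2)'$ satisfies $\|f^{(n)}\|_{L^1}\le C^{n+1}n!^s$ for all $n\ge0$, uniformly in $\Omega$. Integrating by parts $n$ times and optimizing in $n$ gives $|\check f(u)|\le Ce^{-c|u|^{1/s}}\le Ce^{-2|u|^\alpha}$. Together with $|\check v|+|R|\le C\Omega$, this proves the pointwise bounds and the upper bound on $\Lambda$. The rest follows from the definition of $g$ and from $\operatorname{Im}g=\pi v^2$.\ep

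At a fixed coupling, the higher order terms of (\ref{smat}) may cancel the first order one on a slowly relaxing observable. We shall avoid this by choosing $\lambda$ at random, and using the following version of Bernstein's inequality. Here $\vartheta$ is uniform on $[0,\pi]$, and $\Var Y=\E\|Y-\E Y\|^2$.

\begin{lem}\label{bern}
Let $F$ be a Hilbert space valued function, analytic near the disc $|z|\le4$ and bounded there by $M$. For every integer $n\ge1$,
\[
\Var F(\cos\vartheta)\ge\frac{\|F'(0)\|^2}{4n^3}-\frac{M^2}{9}\,16^{-n}.
\]
\end{lem}

\pf Let $F_n$ be the Taylor polynomial of degree $n$. By Cauchy's estimates, $\|F-F_n\|\le M4^{-n}/3$ on $[-1,1]$. Expand $F_n=\sum_{k\le n}b_kT_k$ in Chebyshev polynomials. Then $\Var F_n(\cos\vartheta)=\frac12\sum_{k\ge1}\|b_k\|^2$ and $|T_k'(0)|\le k$. Therefore
\[
\|F'(0)\|^2=\|F_n'(0)\|^2\le2n^3\Var F_n(\cos\vartheta)\le4n^3\Big(\Var F(\cos\vartheta)+\frac{M^2}9\,16^{-n}\Big).
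\]
\ep

The first order term of (\ref{smat}) leads to the quadratic form
\[
\mathcal B(\xi)=\E_a\int\big\|[\,v_EV_av_E,\,(P\xi)(E)\,]\big\|_2^2\,dE\ \le\ 4\|\xi\|_2^2 .
\]

\begin{lem}\label{poinc}
If $\xi$ is orthogonal to $\sigma^{1/2}$, then $\mathcal N(\xi)+\mathcal B(\xi)\ge c\,\gap_\Omega\|\xi\|_2^2$.
\end{lem}

\pf For $\omega\in[1,2]$ and $\nu\ge0$ we have
\[
\psi(\omega)-\psi(\omega+\nu)\ge c_0e^{-\omega/2}(1-e^{-\nu/2}).
\]
Thus $\|\psi-\psi(\cdot+\nu)\|^2\ge c\min(\nu^2,1)$, and this extends to $\nu<0$ by symmetry. Split $\xi=\xi'+\xi''$, where $\xi'$ keeps the matrix elements with $|\nu_{ij}|\le1$, and write $\xi'=\sigma^{1/4}X\sigma^{1/4}$. Then $X$ is slow, $\tr(\sigma X)=0$ and $\|X\|_\sigma=\|\xi'\|_2$. By (\ref{defN}),
\begin{equation}\label{Nlow}
\|[h_0,X]\|_\sigma^2+\|\xi''\|_2^2\le C\mathcal N(\xi).
\end{equation}

Let $w$ be the indicator function of $[2,\Omega+3]$. Since $X$ is slow and $v=1$ on $[1,\Omega+4]$, we have $v_EXw_E=Xw_E$ and $w_EXv_E=w_EX$. Moreover $(P\xi')(E)=\sigma_E^{1/4}X\sigma_E^{1/4}$, and by (\ref{sigE}) the operator $\sigma_E$ equals the scalar $c_0^2e^{-E}/\mathcal Z$ on the range of $v_E$. It follows that
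\[
w_E\,[\,v_EV_av_E,\,(P\xi')(E)\,]\,w_E=c_0\mathcal Z^{-1/2}e^{-E/2}\,w_E[V_a,X]w_E .
\]
If $|\nu_{ij}|\le\Omega$, then $w(E-E_i)w(E-E_j)=1$ for $E-\max(E_i,E_j)\in[2,3]$. Taking the squared norm and integrating over $E$, we get $\mathcal B(\xi')\ge c\,\mathcal M_\Omega(X)$. Hence
\[
\mathcal M_\Omega(X)\le C\big(\mathcal B(\xi)+\|\xi''\|_2^2\big).
\]
Finally, $\gap_\Omega\|\xi\|_2^2\le\mathcal M_\Omega(X)+\|[h_0,X]\|_\sigma^2+8\|\xi''\|_2^2$, and we conclude with (\ref{Nlow}).\ep

\subsection{Rate Results}

We now let each element of the chain carry its own independent labels $a$ and $\vartheta$, and we set
\[
\lambda_0=\frac1{8\Lambda}\ge\frac c{\log(1+\Omega)},\qquad\bar\Phi=\E\,\Phi_{a,\lambda_0\cos\vartheta}.
\]
By Theorem \ref{exact}, $\bar\Phi(\sigma)=\sigma$.

\begin{thm}\label{rate}
If $\gap_\Omega>0$, then $r(\bar\Phi)\le1-\kappa$, where
\begin{equation}\label{kappa}
\kappa=\frac{c\,\lambda_0^2\,\gap_\Omega}{\log^3\big(1/(\lambda_0^2\gap_\Omega)\big)} .
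\end{equation}
\end{thm}

\rems
i) The coupling $\lambda_0$ depends only on $\Omega$. It does not depend on the level spacing, on $\gap_\Omega$, or on any target accuracy.\\
ii) We have $\lambda_0^2\gap_\Omega\le1/(8\pi^2)$, so the logarithm is larger than $4$.

\medskip
\pf For complex $\lambda$ with $|\lambda|\le4\lambda_0$, we define $S_{a,\lambda}(E)$ by (\ref{smat}). By Lemma \ref{decay}, $\|\lambda V_ag_E\|\le1/2$, so this function is analytic in $\lambda$, and its norm is at most $1+2\pi/\Lambda\le3$. Let $\xi$ be a unit vector orthogonal to $\sigma^{1/2}$, and set
\[
F_a(z)(E)=S_{a,\lambda_0z}(E)\,(P\xi)(E)\,S_{a,\lambda_0\bar z}(E)^* .
\]
This function of $z$, with values in $\mathcal K$, satisfies the hypotheses of Lemma \ref{bern} with $M=9$. Its derivative at the origin is
\[
F_a'(0)(E)=-2\pi i\lambda_0\,[\,v_EV_av_E,\,(P\xi)(E)\,].
\]
For real $z$ we have $\|F_a(z)\|=\|P\xi\|$. By Lemma \ref{factor} and convexity,
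\[
\|\hat{\bar\Phi}\xi\|_2^2\le\E_a\big\|\E_\vartheta F_a(\cos\vartheta)\big\|^2=\|P\xi\|^2-\E_a\Var F_a(\cos\vartheta).
\]
Since $\pi\lambda_0\le1$, Lemmas \ref{bern} and \ref{poinc} give, for every $n\ge1$,
\[
1-\|\hat{\bar\Phi}\xi\|_2^2\ge\mathcal N(\xi)+\frac{\pi^2\lambda_0^2}{n^3}\mathcal B(\xi)-9\cdot16^{-n}\ge\frac{c\lambda_0^2\gap_\Omega}{n^3}-9\cdot16^{-n}.
\]
For $n=\lceil C\log(1/(\lambda_0^2\gap_\Omega))\rceil$, the last term is at most half of the preceding one.\ep

\subsection{Comparison with Lindblad Generators}

Let $f(t)=(2/\pi)^{1/4}e^{-t^2}$ and $L_a(\omega)=(2\pi)^{-1/2}\int f(t)e^{-i\omega t}V_a(t)dt$. Given a self-adjoint $G$ and a weight with $0\le\gamma(\omega)\le\min(1,e^{-\omega})$, consider
\begin{equation}\label{lind}
\mathcal L(X)=i[G,X]+\E_a\int\gamma(\omega)\Big(L_a^*XL_a-\frac12\{L_a^*L_a,X\}\Big)d\omega .
\end{equation}
It is shown in \cite{ckg} that $G$ can be chosen so that $\mathcal L$ is self-adjoint for $\langle\cdot,\cdot\rangle_\sigma$, for the two weights
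\begin{equation}\label{weights}
\gamma_{\rm G}(\omega)=e^{-(\omega+1)^2/2},\qquad\gamma_{\rm M}(\omega)=e^{-\max(\omega+1/2,\,0)}.
\end{equation}
Both satisfy our bound. When $\mathcal L$ is self-adjoint, the form $\mathcal E(Y,X)=-\langle Y,\mathcal LX\rangle_\sigma$ is non-negative. We write $\mathcal E(X)=\mathcal E(X,X)$, and $\operatorname{gap}(\mathcal L)$ for the infimum of $\mathcal E(X)$ over $\tr(\sigma X)=0$, $\|X\|_\sigma=1$.

\begin{prop}\label{compare}
If the generator {\rm(\ref{lind})} is self-adjoint for $\langle\cdot,\cdot\rangle_\sigma$, then $\gap_\infty\ge c\operatorname{gap}(\mathcal L)$.
\end{prop}

\noindent{\bf Remark:} We have $\gap_\Omega=\gap_\infty$ as soon as $\Omega\ge\max\nu_{ij}$. Section 6 shows that a much smaller $\Omega$ suffices for local Hamiltonians.

\medskip
\pf Let $X$ be slow, and set $\Gamma(X)=\E_a\int\gamma(\omega)\|[L_a(\omega),X]\sigma^{1/2}\|_2^2\,d\omega$. We first show that
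\begin{equation}\label{Gam}
\Gamma(X)\le C\big(\mathcal M_\infty(X)+\|[h_0,X]\|_\sigma^2\big).
\end{equation}
Drop the index $a$, and insert in the definition of $[L(\omega),X]$ the decomposition
\[
[V(t),X]=[V,X](t)+V(t)(X-X(t))-(X-X(t))V(t).
\]
The first term contributes
\[
\sum_{i,j}p_j\,|[V,X]_{ij}|^2\int\gamma(\omega)|\check f(\omega-\nu_{ij})|^2d\omega .
\]
The integral is at most $C\min(1,e^{-\nu_{ij}})$, which gives $C\mathcal M_\infty(X)$ after averaging over $a$. For the other two terms we use that, $X$ being slow,
\[
\|(X-X(z))\sigma^{1/2}\|_2\le C|z|\,\|[h_0,X]\|_\sigma\qquad\text{for }|\operatorname{Im}z|\le\tfrac12 .
\]
By $\gamma\le1$ and Plancherel's identity, the second term contributes at most $C\int f(t)^2t^2dt\,\|[h_0,X]\|_\sigma^2$. In the third one we write $V(t)\sigma^{1/2}=\sigma^{1/2}V(t-i/2)$ and move the contour to $t=u+i/2$. We obtain, up to sign,
\[
\frac{e^{\omega/2}}{\sqrt{2\pi}}\int f(u+i/2)\,e^{-i\omega u}\,\big(X-X(u+i/2)\big)\sigma^{1/2}\,V(u)\,du .
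\]
Since $\gamma(\omega)e^\omega\le1$, Plancherel's identity applies again. This proves (\ref{Gam}).

The Lindblad form gives
\[
\mathcal L(X^*X)-\mathcal L(X^*)X-X^*\mathcal L(X)=\E_a\int\gamma\,[L_a,X]^*[L_a,X]\,d\omega ,
\]
and self-adjointness gives $\tr(\sigma\mathcal L(X^*X))=0$. With $Y=\sigma^{-1/2}X\sigma^{1/2}-X$, it follows that
\[
\Gamma(X)=-2\operatorname{Re}\tr(\sigma X^*\mathcal L(X))=2\operatorname{Re}\mathcal E(X+Y,X)\ge\mathcal E(X)-\mathcal E(Y).
\]
The operator $Y$ is slow, and $\|Y\|_\sigma\le q\|[h_0,X]\|_\sigma\le q\|X\|_\sigma$ with $q=e^{1/2}-1<1$. Let $b$ be the supremum of $\mathcal E$ over slow operators of norm one, which is finite. By (\ref{Gam}) and (\ref{Mbound}), $b\le C+q^2b$, so that $b\le C$. Therefore
\[
\mathcal E(X)\le\Gamma(X)+b\,\|[h_0,X]\|_\sigma^2\le C\big(\mathcal M_\infty(X)+\|[h_0,X]\|_\sigma^2\big),
\]
and the claim follows from (\ref{defg}).\ep

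\section{Beyond the scattering limit: finite elements and finite times}

\subsection{The Finite Model}

Let $\tau\ge1$. An element of the chain is now a finite level system. It has an orthonormal basis $e_j$, indexed by the integers $j$ such that $\omega_j=2\pi j/\tau\in[-1,\Omega+6]$, and its Hamiltonian is $h=\sum_j\omega_j|e_j\rangle\langle e_j|$. Its dimension is at most $C\Omega\tau$. For $f=v$ or $\psi$, and for $|t|\le\tau/2$, we set
\[
f^\tau=\sqrt{2\pi/\tau}\,\sum_jf(\omega_j)e_j,\qquad|t\rangle=\tau^{-1/2}\sum_je^{i\omega_jt}e_j .
\]
Then $\int_{-\tau/2}^{\tau/2}|t\rangle\langle t|\,dt=1$. The corresponding measurement is a measurement in a randomly shifted Fourier basis. One step consists of the following operations.
\begin{enumerate}
\item Draw $a$ and $\lambda=\lambda_0\cos\vartheta$. Prepare a new element in the state $e^{i\tau h/2}\psi^\tau/\|\psi^\tau\|$.
\item Let the pair evolve for the time $\tau$ under
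\[
H^\tau(\lambda)=h_0+h+\lambda V_a\otimes|v^\tau\rangle\langle v^\tau| .
\]
\item Measure the element with the family $e^{-i\tau h/2}|t\rangle$, obtaining some $t\in[-\tau/2,\tau/2]$, and discard it.
\item Let the system evolve freely for the time $t+\tau/2$.
\end{enumerate}
A step lasts at most $2\tau$, and the norms of $h$ and of the interaction are at most $C\Omega$. Let $\Phi^\tau$ be the resulting map, averaged over $a$, $\vartheta$ and $t$. Let $\mathcal R_u(\rho)=e^{-iuh_0}\rho\,e^{iuh_0}$.

\begin{prop}\label{finite}
For every state $\rho$,
\[
\big\|\Phi^\tau(\rho)-\mathcal R_\tau\bar\Phi\,\mathcal R_{\tau/2}(\rho)\big\|_1\le C\,\Omega\sqrt\tau\,e^{-(\tau/2)^\alpha}.
\]
\end{prop}

\pf Fix $a$ and $\lambda$, write $V=V_a$, and let
\[
S^\tau=e^{i\tau H^\tau(0)/2}\,e^{-i\tau H^\tau(\lambda)}\,e^{i\tau H^\tau(0)/2},\qquad A^\tau_t=e^{-ith_0}\langle t|S^\tau|\psi^\tau\rangle ,
\]
with $A_t^\tau=0$ for $|t|>\tau/2$. The Kraus operator of the outcome $t$ is
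\[
\|\psi^\tau\|^{-1}\,e^{-i\tau h_0}A_t^\tau\,e^{-i\tau h_0/2}.
\]
We compare $A_t^\tau$ with the operator $A_t$ of (\ref{kraus}).

The Dyson series of $S$ gives $e^{ith_0}A_t=\check\psi(t)+\sum_{n\ge1}(-i\lambda)^nJ_n(t)$, where
\[
J_n(t)=\int_{s_1>\dots>s_n}\check v(t-s_1)\prod_{i=1}^{n-1}R(s_i-s_{i+1})\,D(s_n)\;V(s_1)\cdots V(s_n)\,ds .
\]
The series converges absolutely, uniformly in the length of the time interval, because $|\lambda|\Lambda\le1/8$. The Dyson series of $S^\tau$ has the same form, with terms $J_n^\tau(t)$ and two changes. The $s_i$ are restricted to $[-\tau/2,\tau/2]$. Also, by Poisson's summation formula, each of $\check\psi,\check v,R,D$ is replaced by its periodization, such as $\sum_{k\in\Z}R(\cdot+k\tau)$.

Expand the periodizations in $J_n^\tau(t)$, and call
\[
u_0=t-s_1+k_0\tau,\qquad u_i=s_i-s_{i+1}+k_i\tau\ \ (1\le i<n),\qquad u_n=s_n+k_n\tau
\]
the arguments of the $n+1$ scalar factors. The map from $(s_1,\dots,s_n,k_1,\dots,k_n)$ to $(u_1,\dots,u_n)$ preserves the measure and is injective off a null set, as one sees by solving from $i=n$ downwards. Suppose that $|t|\le\tau/2$ and $\sum_{i=0}^n|u_i|<\tau/2$. Then $k_n=0$, next $k_{n-1}=0$, and so on down to $k_0=0$. This region therefore contributes equally to $J_n^\tau(t)$ and to $J_n(t)$. Outside it, $\prod_ie^{|u_i|^\alpha}\ge e^{(\tau/2)^\alpha}$. By Lemma \ref{decay},
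\[
\sup_u\sum_{k\in\Z}|\check v(u+k\tau)|e^{|u+k\tau|^\alpha}\le C\Omega,\qquad\int|D(u)|e^{|u|^\alpha}du\le C .
\]
Hence
\[
\|J_n^\tau(t)-J_n(t)\|\le C\Omega\Lambda^{n-1}e^{-(\tau/2)^\alpha}\qquad(|t|\le\tau/2).
\]
In the same way, $\|J_n(t)\|\le C\Omega\Lambda^{n-1}e^{-|t|^\alpha}$ for all $t$. Lemma \ref{decay} gives the corresponding bounds for the term $\check\psi(t)$. Summing over $n$ and integrating over $t$,
\[
\Big(\int\|A_t^\tau-A_t\|^2dt\Big)^{1/2}\le\delta:=C\Omega\sqrt\tau\,e^{-(\tau/2)^\alpha}.
\]
The map $x\mapsto(A_tx)_t$ is an isometry into $L^2(\R;\hil_0)$, and $x\mapsto(A^\tau_tx)_t$ is $\|\psi^\tau\|$ times an isometry. So $|\,\|\psi^\tau\|-1|\le\delta$, and the two isometries differ by at most $2\delta$. The associated channels then differ by at most $4\delta$ on states. It remains to average over $a$ and $\vartheta$.\ep

\subsection{The Time to Equilibrium}

\begin{thm}\label{main}
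Assume {\bf H1} and $\gap_\Omega>0$, and let $\kappa$ be given by {\rm(\ref{kappa})}. For $0<\eps<1/2$, set
\[
n=\Big\lceil\frac1\kappa\log\frac2{\eps\sqrt{p_{\min}}}\Big\rceil,\qquad\tau\ge C\log^{1/\alpha}\frac{n\Omega}\eps .
\]
Then, for every initial state $\rho$ and all $k\ge n$,
\[
\big\|(\Phi^\tau)^k(\rho)-\sigma\big\|_1\le\eps .
\]
The first $n$ steps take a time at most $2n\tau$, and each element has at most $C\Omega\tau$ levels.
\end{thm}

\rems
i) For a given system, the total time is of order $\log^{1+1/\alpha}(1/\eps)$, where $\alpha$ can be taken close to $1$.\\
ii) By Proposition \ref{compare}, if $\Omega\ge\max\nu_{ij}$, the number of steps is at most $\operatorname{gap}(\mathcal L)^{-1}\log(2/(\eps\sqrt{p_{\min}}))$, up to powers of $\log(1+\Omega)$ and of $\log(2+1/\operatorname{gap}(\mathcal L))$. This is the usual spectral bound on the mixing time of $e^{t\mathcal L}$.

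\medskip
\pf Let $\Psi=\mathcal R_\tau\bar\Phi\mathcal R_{\tau/2}$. The operators $\hat{\mathcal R}_u$ are unitary and fix $\sigma^{1/2}$, so $r(\Psi)=r(\bar\Phi)\le1-\kappa$. By (\ref{mix}), $\|\Psi^n(\rho)-\sigma\|_1\le\eps/2$. By Proposition \ref{finite} and a telescopic sum,
\[
\|(\Phi^\tau)^n(\rho)-\Psi^n(\rho)\|_1\le Cn\Omega\sqrt\tau e^{-(\tau/2)^\alpha}\le\eps/2 .
\]
For $k>n$, apply this to the state $(\Phi^\tau)^{k-n}(\rho)$.\ep

A logarithm of $1/\eps$ cannot be avoided, whatever the procedure. Lower bounds of order $\beta$ on thermalization times are discussed in \cite{arcsp}. The dependence on $\eps$ follows from a standard analyticity argument.

Consider a two-level system with $h_0=E|1\rangle\langle1|$, and a procedure which does not know $E$. After dilation of its measurements and random choices, it produces a vector $U(E)x_0$. Here $x_0$ is a fixed unit vector, and $U(E)$ is a finite product of fixed unitaries and of factors $e^{-iu_j(K_j+EQ_j)}$, with $K_j$ self-adjoint, $0\le Q_j\le1$ and $u_j\ge0$. We call $T=\sum_ju_j$ its duration. The procedure of Theorem \ref{main} is of this form, with $T=2n\tau$.

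\begin{prop}
If such a procedure leaves the system within $\eps$ of its Gibbs state for all $E\in[-1,1]$, then $T\ge c\log(1/\eps)-C$.
\end{prop}

\pf The final population of the level $1$ extends to the entire function $F(E)=\langle U(\bar E)x_0,\,|1\rangle\langle1|\,U(E)x_0\rangle$, and $|F(E)|\le e^{T|\operatorname{Im}E|}$. The function $B(E)=(1+e^E)F(E)-1$ is bounded by $4\eps$ on $[-1,1]$ and by $Ce^{4T}$ on the circle $|E|=4$. Moreover $B(i\pi)=-1$. Let $b\in(0,1)$ be the harmonic measure of $[-1,1]$, seen from $i\pi$, in the slit disc. The maximum principle for $\log|B|$ gives $1\le(4\eps)^b(Ce^{4T})^{1-b}$.\ep

\section{The case of lattice spins}

We consider $N\ge3$ spins $1/2$ in a box of $\Z^d$. The Hamiltonian $h_0$ is a sum of terms of fixed finite range, one for each site, of norm at most $J$. In our units, $J$ is the strength of the interaction divided by the temperature. The $V_a$ are the $m=3N$ one-site Pauli matrices. In this section the constants may also depend on $d$, on the range and on $J$, but not on $N$ or $\eps$.

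\begin{lem}\label{tail}
We have $\gap_\Omega\ge\gap_\infty-Ce^{-c\Omega}$.
\end{lem}

\pf We may assume $\Omega\ge2$, and we set $\Omega'=\Omega-1$. Let $V=V_a$. Counting the non-zero nested commutators gives the standard bound $\|\operatorname{ad}_{h_0}^nV\|\le C^nn!$. Choose $k\in L^1(\R)$ such that $\int k(t)e^{i\nu t}dt=1/\nu$ for $|\nu|\ge1$. Such a $k$ exists, since a smooth function equal to $1/\nu$ outside $[-1,1]$ is square integrable together with its derivative. The map
\[
\mathcal I(Y)=\frac1{\Omega'}\int k(t)\,Y(t/\Omega')\,dt
\]
has norm at most $C/\Omega'$, and divides $Y_{ij}$ by $\nu_{ij}$ when $|\nu_{ij}|\ge\Omega'$. So $V'=\mathcal I^n(\operatorname{ad}^n_{h_0}V)$ has the same matrix elements as $V$ for $|\nu_{ij}|\ge\Omega'$. Choosing $n=\lfloor c\Omega'\rfloor$, we get $\|V'\|\le(Cn/\Omega')^n\le Ce^{-c\Omega}$.

If $X$ is slow and $|\nu_{ij}|>\Omega$, then $[V,X]_{ij}=[V',X]_{ij}$. By (\ref{Mbound}), $\mathcal M_\infty(X)-\mathcal M_\Omega(X)\le Ce^{-c\Omega}\|X\|_\sigma^2$.\ep

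We use two known estimates for the self-adjoint generators (\ref{lind}), (\ref{weights}) with these $V_a$. They are stated in the references for the sum over $a$, as bounds independent of $N$. Our average over $a$ accounts for the factor $1/N$.

\medskip\noindent
(a) There is $J_0>0$, depending only on $d$ and on the range, such that $\operatorname{gap}(\mathcal L)\ge c/N$ for $J\le J_0$ and the weight $\gamma_{\rm G}$ \cite{rfa}.\\
(b) For an open chain with nearest neighbour interactions, $\operatorname{gap}(\mathcal L)\ge c/N$ for every $J$ and the weight $\gamma_{\rm M}$ \cite{bc}.

\begin{cor}
In either case {\rm(a)} or {\rm(b)}, let $0<\eps<1/2$. The model of Section 5, with $\Omega=C\log N$ and $\tau=C\log^{1/\alpha}(N/\eps)$, brings every initial state within $\eps$ of the Gibbs state, in trace norm, in a total time at most
\[
C\,N\,\big(N+\log(1/\eps)\big)\,\log^4N\;\log^{1/\alpha}(N/\eps).
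\]
Each element of the chain interacts with one spin and can be encoded in $O(\log\log(N/\eps))$ qubits.
\end{cor}

\pf Proposition \ref{compare} gives $\gap_\infty\ge c/N$. By Lemma \ref{tail}, $\gap_\Omega\ge c/N$ for $\Omega=C\log N$. Then $\lambda_0\ge c/\log\log N$, and (\ref{kappa}) gives $\kappa\ge c/(N\log^4N)$. Since $p_{\min}\ge2^{-N}e^{-2\|h_0\|}\ge e^{-CN}$, Theorem \ref{main} applies with $n\le CN(N+\log(1/\eps))\log^4N$.\ep

\begin{thebibliography}{xxxxxxxx}
\bibitem[AJ]{aj} Attal, S., Joye, A.: ``Weak coupling and continuous limits for repeated quantum interactions'', {\it J. Stat. Phys.} {\bf 126}, 1241--1283 (2007).
\bibitem[AP]{ap} Attal, S., Pautrat, Y.: ``From repeated to continuous quantum interactions'', {\it Ann. Henri Poincar\'e} {\bf 7}, 59--104 (2006).
\bibitem[ARCSP]{arcsp} Abiuso, P., Rolandi, A., Calsamiglia, J., Sekatski, P., Perarnau-Llobet, M.: ``An information-theoretic proof of the Planckian bound for thermalization'', preprint (2025).
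\bibitem[BC]{bc} Bergamaschi, T., Chen, C.-F.: ``Fast mixing of quantum spin chains at all temperatures'', arXiv:2510.08533.
\bibitem[BJM]{bjm} Bruneau, L., Joye, A., Merkli, M.: ``Repeated interactions in open quantum systems'', {\it J. Math. Phys.} {\bf 55}, 075204 (2014).
\bibitem[C]{c} Creutz, M.: ``Microcanonical Monte Carlo simulation'', {\it Phys. Rev. Lett.} {\bf 50}, 1411--1414 (1983).
\bibitem[CDZ]{cdz} Chen, H., Ding, Z., Zhang, R.: ``Overcoming the Lamb shift in system-bath interaction models via KMS detailed balance: high-accuracy thermalization with time-bounded interactions'', arXiv:2604.15616.
\bibitem[CKG]{ckg} Chen, C.-F., Kastoryano, M.J., Gily\'en, A.: ``An efficient and exact noncommutative quantum Gibbs sampler'', arXiv:2311.09207.
\bibitem[CLPW]{clpw} Chandrasekaran, V., Longo, R., Penington, G., Witten, E.: ``An algebra of observables for de Sitter space'', {\it JHEP} {\bf 02}, 082 (2023).
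\bibitem[D]{d} Davies, E.B.: ``Markovian master equations'', {\it Comm. Math. Phys.} {\bf 39}, 91--110 (1974).
\bibitem[Du]{du} D\"umcke, R.: ``The low density limit for an $N$-level system interacting with a free Bose or Fermi gas'', {\it Comm. Math. Phys.} {\bf 97}, 331--359 (1985).
\bibitem[DZPL]{dzpl} Ding, Z., Zhan, Y., Preskill, J., Lin, L.: ``End-to-end efficient quantum thermal and ground state preparation made simple'', arXiv:2508.05703.
\bibitem[GCDK]{gcdk} Gily\'en, A., Chen, C.-F., Doriguello, J.F., Kastoryano, M.J.: ``Quantum generalizations of Glauber and Metropolis dynamics'', arXiv:2405.20322.
\bibitem[HPP]{hpp} Hahn, D., Parameswaran, S.A., Placke, B.: ``Provably efficient quantum thermal state preparation via local driving'', preprint (2025).
\bibitem[JEPB]{jepb} Jacob, S.L., Esposito, M., Parrondo, J.M.R., Barra, F.: ``Thermalization induced by quantum scattering'', {\it PRX Quantum} {\bf 2}, 020312 (2021).
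\bibitem[LA]{la} Lloyd, J., Abanin, D.A.: ``Quantum thermal state preparation for near-term quantum processors'', preprint (2025).
\bibitem[M]{mo} Moussa, J.E.: ``Low-depth quantum Metropolis algorithm'', arXiv:1903.01451.
\bibitem[RSA]{rfa} Rouz\'e, C., Stilck Fran\c{c}a, D., Alhambra, \'A.M.: ``Efficient thermalization and universal quantum computing with quantum Gibbs samplers'', arXiv:2403.12691.
\bibitem[SSASR]{ssafr} Slezak, S., Scandi, M., Alhambra, \'A.M., Stilck Fran\c{c}a, D., Rouz\'e, C.: ``Polynomial-time thermalization and Gibbs sampling from system-bath couplings'', arXiv:2601.16154.
\bibitem[T]{t} Takesaki, M.: ``Duality for crossed products and the structure of von Neumann algebras of type III'', {\it Acta Math.} {\bf 131}, 249--310 (1973).
\bibitem[TEBP]{tebp} Tabanera-Bravo, J., Esposito, M., Barra, F., Parrondo, J.M.R.: ``Thermalization in spatially extended open quantum systems: local versus global Markovian evolution'', arXiv:2605.25760.
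\bibitem[Y]{y} Yafaev, D.R.: Mathematical Scattering Theory: General Theory, American Mathematical Society, 1992.
\end{thebibliography}
\end{document}
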